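\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Edgeworth and Cornish--Fisher Expansions\\ in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Normal approximation over convex sets for a sum of $n$ i.i.d.\ vectors in $\R^d$ can fail once $d$ is of order $\sqrt n$. We prove that higher-order expansions reach far beyond this point. Under a uniform Cram\'er condition and a moment condition, a polynomial image of a Gaussian vector, determined by the first $r$ moments of the summands, approximates the sum with error $C(d^r/n^{r-1})^{1/2}$. The bound holds over all convex sets, and in total variation if the summands have a continuous component. The threshold $d=n^{1-1/r}$ is optimal for every $r\ge2$, among all approximations that use only $r$ moments. We also bound the error of the classical Edgeworth expansion with $k$ correction terms by $C(d^2/n)^{(k+1)/2}$. The constants do not depend on the dimension. The proofs combine Stein identities with a dimension-free bound on the Fisher information matrix, which we derive from Cram\'er's condition through a dual estimation problem.

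\section{Introduction and main results}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\R^d$ with mean $0$ and covariance matrix $I$. Put $W=(X_1+\dots+X_n)/\sqrt n$, and let $Z\sim N(0,I)$ have density $\phi$. Denote by $c_j$ the $j$th cumulant tensor of $X$, so that $c_j[t^j]$ is the $j$th cumulant of $t\cdot X$. The Edgeworth expansion with $k$ correction terms is the signed measure $\Psi_k$ with density $\sum_{j=0}^k n^{-j/2}P_j(-\nabla)\phi$, where
\begin{equation}\label{eq:edge}
\sum_{j\ge0}z^jP_j(t)=\exp\Big(\sum_{j\ge1}z^j\,\frac{c_{j+2}[t^{j+2}]}{(j+2)!}\Big)
\end{equation}
as formal series. If $\E|X|^{k+3}<\infty$ and Cram\'er's condition holds, then
\begin{equation}\label{eq:classical}
\sup_{A\text{ convex}}|\P(W\in A)-\Psi_k(A)|=O(n^{-(k+1)/2});
\end{equation}
see Bhattacharya and Rao (1976). Bally and Caramellino (2016) give expansions in total variation. The dimension is fixed in these results.

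Barbour (1986) used Stein's method to obtain expansions for smooth test functions. Fang and Liu (2022) treated bounded test functions for $d=k=1$, with a continuous component in place of Cram\'er's condition, and proposed higher dimensions and higher orders as further directions. Building on their argument, Koike (2026) proved a two-term expansion over high-dimensional rectangles for summands with Stein kernels. Zhilova (2020, 2022) obtained higher-order comparisons over balls and half-spaces with explicit dependence on $d$.

For the class of all convex sets, the role of the dimension has recently been determined at first order. Bentkus (2003) proved the normal approximation bound $Cd^{1/4}\E|X|^3/\sqrt n$, and Ling (2026) removed the factor $d^{1/4}$. Under fourth-moment conditions, Fang and Koike (2024) reached $d=o(n^{2/5})$ up to a logarithm, and Zhilova (2026) obtained the optimal rate $d/\sqrt n$. These bounds require no smoothness. The ratio $d^2/n$ already appears in Portnoy (1986).

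Two questions remain. How does the remainder in \eqref{eq:classical} depend on $d$? And what describes the law of $W$ when $\sqrt n\ll d\ll n$, where it can be almost singular to the normal law? We address both under the following conditions, in which $0<\eta<1$ and $M\ge1$:
\begin{gather}
|\E e^{it\cdot X}|\le1-\eta\quad\text{for all }|t|\ge1,\label{eq:cramer}\\
\E\big[|X|^p(u\cdot X)^2\big]\le Md^{p/2}\quad\text{for all }|u|=1.\label{eq:mom}
\end{gather}
For a fixed distribution, \eqref{eq:cramer} with some $\eta>0$ is exactly Cram\'er's condition. It concerns only one-dimensional projections. It holds uniformly in $d$ if, for example, these projections have uniformly bounded densities, or if the coordinates are i.i.d.\ with a fixed, possibly singular, Cram\'er law. Condition \eqref{eq:mom} holds uniformly in $d$ if $|X|=O(\sqrt d)$, or if the projections have bounded moments of order $\max(2p,4)$.

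To go beyond $d=\sqrt n$, we correct the Gaussian vector instead of its density, as Cornish and Fisher (1938) did for quantiles. In Section \ref{sec:CF} we give a recursion for polynomial maps $q_j:\R^d\to\R^d$ of degree at most $j+1$ that depend only on $c_3,\dots,c_{j+2}$. We set
\begin{equation}\label{eq:CF}
F_k(x)=x+\sum_{j=1}^kn^{-j/2}q_j(x).
\end{equation}
The first correction is $q_1(x)=\frac16\E[\{(X\cdot x)^2-|X|^2\}X]$.

\begin{theorem}[Expansions over convex sets]\label{t1}
For each integer $k\ge0$ there is $p=p(k)$ such that, under \eqref{eq:cramer} and \eqref{eq:mom}, for all $n,d\ge1$ and all convex Borel sets $A\subset\R^d$,
\begin{align}
|\P(W\in A)-\P(F_k(Z)\in A)|&\le C\Big(\frac{d^{k+2}}{n^{k+1}}\Big)^{1/2},\label{eq:t1a}\\
|\P(W\in A)-\Psi_k(A)|&\le C\Big(\frac{d^2}{n}\Big)^{(k+1)/2},\label{eq:t1b}
\end{align}
where $C$ depends only on $k$, $\eta$ and $M$.
\end{theorem}

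\begin{theorem}[Expansions in total variation]\label{t2}
Suppose in addition that $\P(X\in dx)\ge\eta f_0(x)\,dx$ for a probability density $f_0\le M^d$. Then \eqref{eq:t1a} and \eqref{eq:t1b} hold for all Borel sets $A$.
\end{theorem}

Thus one quadratic correction extends the range of approximation from $d=o(n^{1/2})$ to $d=o(n^{2/3})$, and a cubic one extends it to $d=o(n^{3/4})$. Every range $d\le n^{1-a}$ with $a>0$ is covered by finitely many corrections. In particular, two distributions that satisfy our conditions and share their first $r=k+2$ moments give asymptotically the same law of $W$ whenever $d=o(n^{1-1/r})$. This threshold is optimal.

\begin{theorem}[Optimality]\label{t3}
For each $k\ge0$ and $p\ge1$ there are constants $M,c,C>0$ with the following property. Whenever $d\le cn$, there are $X$ and $X'$ that satisfy the conditions of Theorem \ref{t2} with these $p,M$ and $\eta=1/5$, have equal mixed moments up to order $k+2$, and whose normalized sums satisfy
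\[
\sup_{A\text{ convex}}|\P(W\in A)-\P(W'\in A)|\ge1-C\,\frac{n^{k+1}}{d^{k+2}}.
\]
\end{theorem}

The main obstacle is to show that $W$ is smooth. Fourier inversion loses factors exponential in $d$, and smoothness cannot be borrowed from the normal law when $W$ is far from it. The next theorem supplies what is needed, using only second moments. For $Y$ with a smooth positive density $\rho$, write $J(Y)=\int\nabla\rho\nabla\rho^\top/\rho$ for its Fisher information matrix.

\begin{theorem}[Fisher information bound]\label{t4}
Assume \eqref{eq:cramer}. Let $a,L>0$, $d\le n^{1-a}$ and $\sigma\ge n^{-L}$. If $Z$ is independent of $W$, then
\[
J(W+\sigma Z)\preceq CI,
\]
where $C$ depends only on $a$, $L$ and $\eta$.
\end{theorem}

The proof of Theorem \ref{t1} has three ingredients: (a) a duality between Fisher information and an estimation problem, which yields Theorem \ref{t4}; (b) Stein identities of arbitrary order; and (c) a polynomial solution of a transport equation, controlled in a norm in which each order gains a factor $\sqrt{d/n}$.

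For fixed $d$, polynomial perturbations of Gaussian vectors were studied by Davie (2016). For explicitly given densities of Laplace type, expansions and polynomial transports beyond the square-root threshold were obtained by Katsevich and Katsevich (2026). In our setting $W$ need not have a density. We do not optimize $p(k)$, which exceeds the number of moments needed in fixed dimension, and we do not treat lattice distributions.

\section{Proofs}

Throughout, $\eps=\sqrt{d/n}$, and $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm of a vector or tensor. Three routine estimates are postponed to Section \ref{sec:app}.

\subsection{Fisher information and estimation}

We use the standard facts that $J$ is translation invariant and convex in the density, and that $J(tY)=t^{-2}J(Y)$. In particular, adding an independent vector does not increase $J$.

\begin{lemma}[Duality]\label{l:dual}
Fix $y_1,\dots,y_n\in\R^d$ and $\sigma>0$. Let $\omega_i$ be uniform on $\{0,1\}$, let $\theta_i$ have density $(1+\cos\theta)/(2\pi)$ on $(-\pi,\pi)$, and let $\zeta\sim N(0,I/(4\sigma^2))$. Suppose these variables and $Z$ are independent. Put $\alpha_i=\theta_i-\zeta\cdot y_i \pmod{2\pi}$. Then
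\[
J\Big(\sum_{i=1}^n\omega_iy_i+\sigma Z\Big)\preceq4\,\E\operatorname{Cov}(\zeta\mid\alpha).
\]
\end{lemma}

\begin{proof}
Let $\phi_s$ be the density of $N(0,s^2I)$, and let $d\alpha$ be the uniform probability measure on the torus. Define
\[
f(\alpha,\zeta)=\phi_{1/(2\sigma)}(\zeta)^{1/2}\prod_{j=1}^n\frac{1+e^{i(\alpha_j+\zeta\cdot y_j)}}{\sqrt2}.
\]
Then $|f|^2$ is the joint density of $(\alpha,\zeta)$. The unitary Fourier transform of $f$ in $\zeta$ is
\[
\tilde f(\alpha,x)=2^{-n/2}\sum_{\omega\in\{0,1\}^n}e^{i\omega\cdot\alpha}\,\phi_\sigma\Big(x-\sum_j\omega_jy_j\Big)^{1/2}.
\]
By Parseval's identity, $\rho(x)=\int|\tilde f(\alpha,x)|^2d\alpha$ is the density of $\sum_j\omega_jy_j+\sigma Z$. Let $m(\alpha)=\E[\zeta\mid\alpha]$ and $u\in\R^d$. For almost every $x$,
\[
\partial_u\rho=2\operatorname{Re}\int\overline{\tilde f}\,\big(\partial_u+iu\cdot m(\alpha)\big)\tilde f\,d\alpha,
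\]
because the term containing $m$ is purely imaginary. Hence $(\partial_u\rho)^2/\rho\le4\int|(\partial_u+iu\cdot m)\tilde f|^2d\alpha$. Now $(\partial_u+iu\cdot m)\tilde f$ is the Fourier transform of $-iu\cdot(\zeta-m)f$. Integrating in $x$ and applying Plancherel's identity gives the bound $4\E(u\cdot(\zeta-m))^2$.
\end{proof}

\begin{remark}
The idea behind Lemma \ref{l:dual} comes from covariant phase estimation (Holevo, 1982) and from the relation between decoding and dual lattice sampling in Regev (2009).
\end{remark}

\subsection{Proof of Theorem \ref{t4}}

Here $c,C>0$ depend only on $a,L,\eta$. We may take $\sigma=n^{-L}$. Since $J(W+\sigma Z)\preceq\sigma^{-2}I$, we may also take $n$ large. Note that $\eps\le n^{-a/2}$. Put $T=n^{L+2}$, and call an event \emph{overwhelming} if its complement has probability at most $Ce^{-c\log^2n}$.

Suppose $H_1,\dots,H_n$ are independent random functions on $\R^d$ that are bounded by $2$ and $1$-Lipschitz. Hoeffding's inequality and a union bound over a $1/n$-net of size at most $(3nT)^d$ show that, with overwhelming probability,
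\begin{equation}\label{eq:net}
\sup_{|s|\le T}\Big|\sum_i\big(H_i(s)-\E H_i(s)\big)\Big|\le Cn\eps\log n.
\end{equation}

\medskip
\textbf{Step 1: Symmetrization.}
Take independent copies $X_i'$ and set
\[
y_i=n^{-1/2}(X_i'-X_i)1_{\{|X_i'-X_i|^2\le8d/\eta\}},
\]
so that $|y_i|\le C\eps$. By exchangeability, $W+\sum_i\omega_iy_i$ has the law of $W$, where the $\omega_i$ are independent fair bits. We claim that, with overwhelming probability,
\begin{equation}\label{eq:design}
V:=\sum_iy_iy_i^\top\preceq11I,\qquad
\sum_i\big(1-\cos(s\cdot y_i)\big)\ge\frac\eta{16}\min(|s|^2,n)\quad(|s|\le T).
\end{equation}
Since $\E V\preceq2I$, the matrix Chernoff inequality (Tropp, 2012) shows that the first bound fails with probability at most $de^{-c/\eps^2}$.

For the second bound, the truncation removes an event of probability at most $\eta/4$. Thus \eqref{eq:cramer} gives $\E(1-\cos(s\cdot y_i))\ge\eta/2$ for $|s|\ge\sqrt n$. By \eqref{eq:net}, the sum is at least $\eta n/4$ for all $\sqrt n\le|s|\le T$. For $0<|s|<\sqrt n$, apply this to $js$ with $j=\lceil\sqrt n/|s|\rceil$, and use $1-\cos(jx)\le j^2(1-\cos x)$. This proves the claim. Note that \eqref{eq:design} also implies $V\succeq\eta I/8$.

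We condition on all $X_i,X_i'$ and use convexity of $J$. The event that \eqref{eq:design} fails contributes at most $C\sigma^{-2}e^{-c\log^2n}I\preceq CI$. By Lemma \ref{l:dual}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\operatorname{Cov}(\zeta\mid\alpha)\preceq CI
\end{equation}
for fixed vectors $y_i$ satisfying $|y_i|\le C\eps$ and \eqref{eq:design}.

\medskip
\textbf{Step 2: An approximate critical point.}
We have $\E\cos\theta_i=1/2$ and $\E\sin\theta_i=0$. Let $\chi_i=\cos\theta_i-1/2$ for all $i$, or $\chi_i=\sin\theta_i$ for all $i$. Let $H(x)$ be any of $x^2$, $1-\cos x$ and $\sin x-x$. With overwhelming probability (see Section \ref{sec:chain}),
\begin{equation}\label{eq:chain}
\Big|\sum_i\chi_iH(s\cdot y_i)\Big|\le C\eps(\log n)^2|s|^2\qquad(1\le|s|\le\sqrt n).
\end{equation}
Define
\[
\Phi_\theta(e)=e+2V^{-1}\sum_iy_i\sin(\theta_i-e\cdot y_i),\qquad e_0=0,\quad e_{j+1}=\Phi_\theta(e_j),
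\]
and put $j_0=\lceil2/a\rceil$. By the bounds on $V$, for $j\le j_0+1$ the map $\theta\mapsto e_j$ is $C$-Lipschitz and $|e_j|\le C\sqrt n$. It is also odd, so $\E e_j=0$.

The negative logarithm of the density of $\theta$ has Hessian at least $I/2$ on $(-\pi,\pi)^n$. Hence every $1$-Lipschitz function of $\theta$ deviates from its mean by more than $x$ with probability at most $2e^{-x^2/4}$ (Ledoux, 2001). It follows that
\begin{equation}\label{eq:ecov}
\E[e_{j_0}e_{j_0}^\top]\preceq CI
\end{equation}
and that, with overwhelming probability, $e_0,\dots,e_{j_0}$ all lie in the convex set
\[
\mathcal E=\{e:\max_i|e\cdot y_i|\le\eps\log n\}.
\]
The Jacobian of $\Phi_\theta$ is $-2V^{-1}\sum_i(\cos(\theta_i-e\cdot y_i)-\frac12)y_iy_i^\top$. By \eqref{eq:chain} with $H(x)=x^2$, its operator norm on $\mathcal E$ is at most $C\eps\log^2n$. Therefore
\[
|e_{j_0+1}-e_{j_0}|\le C\sqrt n\,(C\eps\log^2n)^{j_0}=o(1).
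\]
Write $e(\theta)=e_{j_0}$ and $r_i=\theta_i-e(\theta)\cdot y_i$. We have shown that, with overwhelming probability,
\begin{equation}\label{eq:resid}
\max_i|r_i-\theta_i|\le\eps\log n,\qquad\Big|\sum_iy_i\sin r_i\Big|\le1.
\end{equation}

\medskip
\textbf{Step 3: Comparison with distant points.}
We claim that, on an overwhelming set $\mathcal G$ of values of $\theta$,
\begin{equation}\label{eq:max}
\sum_i\cos(r_i+s\cdot y_i)<\sum_i\cos r_i\qquad(64/\eta\le|s|\le T).
\end{equation}
For $|s|\le\sqrt n$, we use the identity
\[
\cos(r+x)-\cos r=-\tfrac12(1-\cos x)-(\cos r-\tfrac12)(1-\cos x)-(\sin x-x)\sin r-x\sin r
\]
with $r=r_i$ and $x=s\cdot y_i$, and sum over $i$. Since $|H(x)|\le x^2$, replacing $r_i$ by $\theta_i$ in the two middle terms costs at most $C\eps(\log n)|s|^2$. By \eqref{eq:design}, \eqref{eq:chain} and \eqref{eq:resid}, the sum is at most
\[
-\frac\eta{32}|s|^2+C\eps(\log n)^2|s|^2+|s|<0.
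\]
For $\sqrt n\le|s|\le T$, apply \eqref{eq:net} to $\cos(\theta_i+s\cdot y_i)-\cos\theta_i$, whose mean is $-\frac12(1-\cos(s\cdot y_i))$. After replacing $\theta_i$ by $r_i$, the sum is at most $-\eta n/32+Cn\eps\log n<0$. This proves \eqref{eq:max}.

\medskip
\textbf{Step 4: Two posterior samples.}
Given $\alpha$, let $\zeta'$ be an independent copy of $\zeta$, and put $\theta_i'=\alpha_i+\zeta'\cdot y_i\pmod{2\pi}$. Then $(\theta',\zeta')$ has the law of $(\theta,\zeta)$. Define $r_i'$ from $\theta'$ as in Step 2. We have
\[
r_i'=r_i+s\cdot y_i\pmod{2\pi},\qquad\text{where }s=\zeta'-\zeta-e(\theta')+e(\theta).
\]
With overwhelming probability, $\theta,\theta'\in\mathcal G$ and $|s|\le T$. On this event $|s|<64/\eta$. Otherwise \eqref{eq:max}, applied to $(\theta,s)$ and to $(\theta',-s)$, would make each of $\sum_i\cos r_i$ and $\sum_i\cos r_i'$ smaller than the other.

For a unit vector $u$, we now use \eqref{eq:ecov} on this event and the Cauchy--Schwarz inequality on its complement:
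\[
2\,\E\operatorname{Var}(u\cdot\zeta\mid\alpha)=\E(u\cdot(\zeta'-\zeta))^2\le C+C\sigma^{-2}e^{-c\log^2n}\le C.
\]
This proves \eqref{eq:goal} and the theorem. \qed

\subsection{Stein identities}\label{sec:stein}

In this subsection and the next two, all estimates are under \eqref{eq:cramer} and \eqref{eq:mom}. Except where stated otherwise, $n$ is large and
\begin{equation}\label{eq:range}
d\le n^{1-1/(k+2)}.
\end{equation}
Thus a sufficiently high power of $\eps$ is smaller than any prescribed negative power of $n$.

Constants may depend on $k,\eta,M$ and on finitely many auxiliary integers, such as degrees and orders of derivatives. These integers will be fixed in terms of $k$ alone. The exponent $p$ is chosen last, so large that all moments and expectations used below exist. By H\"older's inequality, \eqref{eq:mom} also holds for all smaller exponents. Taking traces gives $\E|X|^j\le Md^{j/2}$ for $j\le p$. Generating functions are formal power series, of which only finitely many coefficients are used.

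Write $Z=n^{-1/2}\sum_iZ_i$, where the $Z_i$ are standard normal and independent of everything else. Let
\[
\xi_i=\frac{\lambda X_i+\sqrt{1-\lambda^2}Z_i}{\sqrt n},\qquad Y=Y_\lambda=\sum_i\xi_i=\lambda W+\sqrt{1-\lambda^2}Z.
\]
In this subsection $0\le\lambda\le\lambda_0:=1-n^{-L_1}$, where $L_1$ is one of the auxiliary integers. Our test functions have the form $f=g\circ G$, where $g$ is bounded with bounded derivatives of all orders and $G$ is a polynomial map of bounded degree. Gaussian integration by parts gives the interpolation form of the Stein equation,
\begin{equation}\label{eq:interp}
\frac d{d\lambda}\E f(Y_\lambda)=\E[W\cdot\nabla f(Y)-\lambda\Delta f(Y)].
\end{equation}

\begin{lemma}\label{l:smooth}
Let $Y'$ be obtained from $Y$ by deleting a bounded number of summands. For each fixed $l\ge0$,
\[
\sup_x|\nabla_x^l\,\E f(Y'+x)|\le C\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
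For $l\ge1$, split $Y'$ into $l$ independent blocks, each with at least $n/(2l)$ summands. Each block has Fisher information matrix at most $CI$. For $\lambda\ge1/2$ this follows from Theorem \ref{t4}, and for $\lambda<1/2$ it follows from the Gaussian part. Let $\varrho_1,\dots,\varrho_l$ be the scores of the blocks. For an $l$-tensor $A$, one integration by parts in each block gives
\[
|\langle A,\E\nabla^lf(Y'+x)\rangle|\le\|f\|_\infty\,\E|\langle A,\varrho_1\otimes\dots\otimes\varrho_l\rangle|.
\]
The second-moment matrix of $\varrho_1\otimes\dots\otimes\varrho_l$ is the tensor product of the Fisher information matrices. Hence the last expectation is at most $C|A|$.
\end{proof}

For a polynomial $U$ in the coordinates of the $X_i$ and $Z_i$, define
\[
SU(t)=\E[Ue^{t\cdot Y}]\big/\E e^{t\cdot Y},
\]
and let $(SU)_{\le N}$ be its part of degree at most $N$. The next lemma is a version of the cumulant expansion of Barbour (1986).

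\begin{lemma}[Stein identity]\label{l:stein}
Let $U$ be a monomial of degree $m$ in the coordinates of $(W,Z)$, and let $\psi$ be a partial derivative of $f$ of bounded order. For each fixed $N$,
\[
\big|\E[U\psi(Y)]-\E[(SU)_{\le N}(\nabla)\psi(Y)]\big|\le Cn^m\eps^{N+1}\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty\le1$. First let $u_i$ be a monomial in the coordinates of $(X_i,Z_i)/\sqrt n$. We have $\E[(1+|u_i|)|\xi_i|^j]\le C\eps^j$. Hence the coefficient tensor of degree $j$ in $Su_i=\E[u_ie^{t\cdot\xi_i}]/\E e^{t\cdot\xi_i}$ has Euclidean norm at most $C\eps^j$.

If $v$ is a polynomial of degree at most $N$, comparing coefficients gives
\[
\E[u_iv(\xi_i)]=\E[(Su_i)_{\le N}(\nabla)v(\xi_i)].
\]
If instead $|\nabla^{N+1}v|\le C$, the remainder after its Taylor polynomial of degree $N$ at $0$ has $j$th derivative bounded by $C|x|^{N+1-j}$. The same identity then holds with error $O(\eps^{N+1})$.

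Now expand $U$ into $n^m$ products $\prod_{i\in\mathcal I}u_i$ with $|\mathcal I|\le m$. For each product, integrate out the summands outside $\mathcal I$. By Lemma \ref{l:smooth}, this turns $\psi$ into a function whose derivatives of any fixed order are bounded by $C$. The operators $(Su_i)_{\le N}(\nabla)$ preserve this property. We may therefore replace the factors $u_i$ by these operators one at a time, and then discard the terms of total degree above $N$, at a total cost $O(\eps^{N+1})$. Since $S\prod_iu_i=\prod_iSu_i$ by independence, summing over the products completes the proof.
\end{proof}

\subsection{Cornish--Fisher polynomials}\label{sec:CF}

A tensor $A$ with at least two indices becomes a matrix when its indices are divided into two nonempty groups. Let $\|A\|_*$ be the largest operator norm of these matrices. Symmetrizing indices does not increase this norm. Let $\kappa_j=n^{1-j/2}c_j$ be the cumulant tensors of $W$. Part (b) of the next lemma is an elementary case of the input--output argument used by Mingo and Speicher (2012).

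\begin{lemma}\label{l:tensor}
For all $n$ and $d$, the following hold.

(a) $|A|\le\sqrt d\,\|A\|_*$.

(b) Let $A\circ A'$ be obtained by contracting one or more indices of $A$ with indices of $A'$. If $A$ retains a free index, then $|A\circ A'|\le\|A\|_*|A'|$. If both tensors retain a free index, then $\|A\circ A'\|_*\le\|A\|_*\|A'\|_*$.

(c) $\|\kappa_j\|_*\le C\eps^{j-2}$ for each fixed $j\ge2$.
\end{lemma}

\begin{proof}
(a) A matrix with a single row index has rank at most $d$.

(b) The first claim is the inequality $|MM'|\le\|M\|_{\rm op}|M'|$ for matrices. For the second, divide the free indices into inputs and outputs. Some free index of $A$ and some free index of $A'$ lie in different groups. After transposing, we may assume that $A$ has an input and $A'$ has an output. Regard the contracted indices as outputs of $A$ and inputs of $A'$. The matrix of $A\circ A'$ is then $(\mathrm{Id}\otimes A')(A\otimes\mathrm{Id})$, and both $A$ and $A'$ have been divided into nonempty groups.

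(c) For an $l$-tensor $A$, let $AX$ denote its contraction with $X$ in one index. By \eqref{eq:mom},
\[
\E\langle A,X^{\otimes l}\rangle^2\le\E[|X|^{2l-2}|AX|^2]\le Md^{l-1}|A|^2.
\]
The Cauchy--Schwarz inequality and (a) give, for $j\ge2$,
\[
\|\E X^{\otimes j}\|_*\le Md^{j/2-1},\qquad|\E X^{\otimes j}|\le Md^{j/2-1/2}.
\]
The tensor $c_j$ is a linear combination of tensor products of such moments. Fix a division of its indices. In each product, either some factor is split by the division, or there are at least two unsplit factors. Use the first bound for split factors and the second for unsplit ones. In both cases the product has operator norm at most $Cd^{j/2-1}$.
\end{proof}

Write a polynomial map as $P(s)=\sum_mA_m[s^m]$, where $A_m$ has one output index and $m$ symmetric indices. Put $\|P\|_{\rm HS}=\max_m|A_m|$. If $P(0)=0$, put also $\|P\|_*=\max_m\|A_m\|_*$.

For $0\le\lambda\le1$, define the \emph{symbol} of a polynomial $U$ by
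\[
\wh U(s)=\E U(Y_\lambda+s)=e^{\Lambda(\nabla)}U(s),\qquad
\Lambda(t)=\frac{|t|^2}2+\sum_{j\ge3}\frac{\lambda^j\kappa_j[t^j]}{j!}.
\]
The map $U\mapsto\wh U$ is a bijection that preserves degrees and commutes with derivatives. It amounts to expanding $U$ in the Appell polynomials of $Y_\lambda$. Let
\[
R(t,s)=\Lambda(t+s)-\Lambda(t)-\Lambda(s)-t\cdot s
=\sum_{\substack{i,j\ge1\\ i+j\ge3}}\frac{\lambda^{i+j}\kappa_{i+j}[t^i,s^j]}{i!\,j!}.
\]
We abbreviate $S(U(Y))$ to $SU$. For polynomials $U$ and $U'$,
\begin{align}
SU(t)&=e^{R(t,\nabla_s)}\wh U(s)\big|_{s=t},\label{eq:S}\\
\E[U(Y+s_1)U'(Y+s_2)]&=e^{\nabla_1\cdot\nabla_2+R(\nabla_1,\nabla_2)}\wh U(s_1)\wh{U'}(s_2),\label{eq:prod}\\
\E[U(Y)U'(Y+s)]&=(SU)(\nabla)\wh{U'}(s).\label{eq:exact}
\end{align}
Each identity is immediate for the formal exponentials $U(x)=e^{v\cdot x}$ and $U'(x)=e^{v'\cdot x}$, and follows in general by comparing coefficients.

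Every cumulant in $R$ has indices attached to both arguments. This is what allows us to apply Lemma \ref{l:tensor}(b) without losing powers of $d$. For instance, taking $s_1=s_2=0$ in \eqref{eq:prod} and contracting the cumulants with $\wh U$ one at a time gives
\begin{equation}\label{eq:L2}
(\E|U(Y)|^2)^{1/2}\le C\|\wh U\|_{\rm HS}
\end{equation}
for polynomial maps of bounded degree.

Assign \emph{weight} $j-2$ to $\kappa_j$, and let weights add under products. Let $E_w$ be the part of $e^R$ of weight $w$, so that $E_0=1$. For polynomial maps $P,Q:\R^d\to\R^d$ vanishing at $0$, define
\begin{align*}
S_wP(t)&=E_w(t,\nabla_s)P(s)\big|_{s=t},\\
(P\star_wQ)(s)&=\Big[e^{\nabla_1\cdot\nabla_2}E_w(\nabla_1,\nabla_2)\,DP(s_1)Q(s_2)\Big]_{(s_1,s_2)=(s,0)}^{(s_1,s_2)=(s,s)},
\end{align*}
where $DP$ is the Jacobian and the bracket denotes the difference of the two values. Both maps vanish at $0$. For bounded degrees and weights,
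\begin{equation}\label{eq:alg}
\|S_wP\|_*\le C\eps^w\|P\|_*,\qquad\|P\star_wQ\|_*\le C\eps^w\|P\|_*\|Q\|_*.
\end{equation}
To see this, contract the cumulants in $E_w$ with a coefficient of $P$ one at a time. The output index of $P$ stays free. So does an index of each cumulant, namely one reserved for $t$ or for $\nabla_2$. Lemma \ref{l:tensor}(b) and (c) give the first bound. For the second, we finally contract with a coefficient of $Q$. The terms in which $Q$ has no free index do not depend on $s_2$ and cancel in the difference. Lemma \ref{l:tensor}(b) applies to all the others.

We can now give the recursion. Start from $\wh G_0(s)=s$, and for $w\ge1$ set
\begin{equation}\label{eq:rec}
\begin{gathered}
B_w(t)=\frac{\lambda^{w+1}\kappa_{w+2}[t^{w+1},\,\cdot\,]}{(w+1)!},\qquad
\wh b_w=B_w-\sum_{j=1}^{w-1}S_j\wh b_{w-j},\\
\frac{\partial}{\partial\lambda}\wh G_w=-\sum_{\substack{i+j+l=w\\ i,l\ge0,\ j\ge1}}\wh G_i\star_l\wh b_j,\qquad\wh G_w\big|_{\lambda=1}=0.
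\end{gathered}
\end{equation}
The operator $S_j$ raises degrees by at most $j$. By induction and \eqref{eq:alg}, the maps $\wh b_w$ and $\wh G_w$ are polynomial in $\lambda$, have degree at most $w+1$ in $s$, vanish at $s=0$, and satisfy
\begin{equation}\label{eq:size}
\|\wh b_w\|_*+\|\wh G_w\|_*\le C\eps^w\qquad(0\le\lambda\le1).
\end{equation}
Finally, define
\[
q_w=n^{w/2}e^{-\Delta/2}\,\wh G_w\big|_{\lambda=0}.
\]
Every term of $\wh G_w$ has weight $w$, so $q_w$ does not depend on $n$ and involves only $c_3,\dots,c_{w+2}$. This defines \eqref{eq:CF} for all $n$ and $d$.

\begin{remark}
We have $\wh G_1(s)=(1-\lambda^3)\kappa_3[s^2,\cdot\,]/6$, which gives the stated formula for $q_1$. When $d=1$, the next step gives the familiar $q_2(x)=c_4(x^3-3x)/24-c_3^2(2x^3-5x)/36$. The recursion is a formal expansion of the heat-flow transport map of Kim and Milman (2012).
\end{remark}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

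The right-hand side of \eqref{eq:t1a} is $C\sqrt d\,\eps^{k+1}$, so that bound is trivial unless \eqref{eq:range} holds. By Lemma \ref{l:tensor}, $|\kappa_j|\le C(\sqrt d\,\eps)^{j-2}$ for $j\ge3$. Orthogonality of Hermite polynomials then shows that the density of $\Psi_k$ relative to $\phi$ has $L^2(\phi)$ norm at most $C\sum_{j\le k}(\sqrt d\,\eps)^j$. Hence \eqref{eq:t1b} is trivial unless $\sqrt d\,\eps\le1$, and we assume this whenever $\Psi_k$ is considered. Both bounds are trivial for bounded $n$. We may therefore adopt the conventions of Section \ref{sec:stein}.

Fix $L\ge k+1$. We first prove that, for bounded Lipschitz $g$,
\begin{align}
|\E g(W)-\E g(F_k(Z))|&\le C\sqrt d\,\eps^{k+1}\|g\|_\infty+Cn^{-L}\Lip(g),\label{eq:m1}\\
\Big|\E g(W)-\int g\,d\Psi_k\Big|&\le C(\sqrt d\,\eps)^{k+1}\|g\|_\infty+Cn^{-L}\Lip(g).\label{eq:m2}
\end{align}
By mollification, we may assume that all derivatives of $g$ are bounded. Choose $K>k$, depending only on $k$ and $L$, such that $\sqrt d\,\eps^K\le n^{-L}$.

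\medskip
\textbf{Step 1: An approximate velocity field.}
Let $b=b_\lambda$ be the polynomial map with symbol $\wh b=\sum_{w=1}^K\wh b_w$, and let $B=\sum_{w\ge1}B_w$. Differentiating cumulant generating functions gives
\[
SW(t)=\lambda t+B(t),\qquad\partial_\lambda\Lambda(t)=t\cdot B(t).
\]
By \eqref{eq:S} and \eqref{eq:rec}, all terms of $\mathcal R:=Sb-B$ have weight above $K$. Each coefficient of $\mathcal R$ of a given degree is a finite sum of such terms. By \eqref{eq:alg}, \eqref{eq:size} and Lemma \ref{l:tensor}, for each fixed $N$,
\begin{equation}\label{eq:err}
\|\mathcal R_{\le N}\|_{\rm HS}\le C\sqrt d\,\eps^{K+1}\le Cn^{-L}.
\end{equation}
As a polynomial in $(W,Z)$, the vector $W-b(Y)$ has degree at most $K+1$. The absolute values of its coefficients sum to at most $Cn^{m_1}$, where $m_1$ depends only on $K$. Also $S(W-b(Y))=\lambda t-\mathcal R(t)$. Applying Lemma \ref{l:stein} to each monomial, with $N$ large in terms of $k,K,L$, we get
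\[
\E[(W-b(Y))\cdot\nabla f(Y)]=\lambda\E\Delta f(Y)-\E[\mathcal R_{\le N}(\nabla)\cdot\nabla f(Y)]+O(n^{-L})\|f\|_\infty.
\]
Together with \eqref{eq:interp}, \eqref{eq:err} and Lemma \ref{l:smooth}, this yields
\begin{equation}\label{eq:vel}
\frac d{d\lambda}\E f(Y_\lambda)=\E[b(Y)\cdot\nabla f(Y)]+O(n^{-L})\|f\|_\infty\qquad(0\le\lambda\le\lambda_0).
\end{equation}

\medskip
\textbf{Step 2: Transport.}
Let $G=G^\lambda$ be the polynomial map with symbol $\wh G=\sum_{w=0}^K\wh G_w$. Then $G^1(x)=x$ and $G^0=F_K$. We show that $\partial_\lambda G+(DG)b$ is negligible.

The symbol of $\partial_\lambda G$ is $\partial_\lambda\wh G-(B(\nabla)\cdot\nabla)\wh G$. By \eqref{eq:prod} and \eqref{eq:exact}, the symbol of $(DG)b$ is
\begin{multline*}
\E[DG(Y+s)\{b(Y+s)-b(Y)\}]+\E[DG(Y+s)b(Y)]\\
=\sum_{l\ge0}(\wh G\star_l\wh b)(s)+(Sb(\nabla)\cdot\nabla)\wh G(s),
\end{multline*}
where the sum is finite. Hence the symbol of $\partial_\lambda G+(DG)b$ equals
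\[
\Big(\partial_\lambda\wh G+\sum_{l\ge0}\wh G\star_l\wh b\Big)+(\mathcal R(\nabla)\cdot\nabla)\wh G.
\]
In the first part, all terms of weight at most $K$ cancel by \eqref{eq:rec}. Its norm $\|\cdot\|_*$ is therefore at most $C\eps^{K+1}$, and Lemma \ref{l:tensor}(a) applies. In the second part the output index of $\wh G$ is free, so Lemma \ref{l:tensor}(b) and \eqref{eq:err} apply. Both parts thus have norm $\|\cdot\|_{\rm HS}$ at most $Cn^{-L}$. By \eqref{eq:L2},
\[
\E|(\partial_\lambda G+(DG)b)(Y)|\le Cn^{-L}.
\]
Apply \eqref{eq:vel} with $f=g\circ G^\lambda$. By the chain rule, for $\lambda\le\lambda_0$,
\[
\Big|\frac d{d\lambda}\E g(G^\lambda(Y_\lambda))\Big|\le Cn^{-L}\big(\|g\|_\infty+\Lip(g)\big).
\]
The coefficients of $G^\lambda$ are polynomials in $\lambda$ of bounded degree, and are polynomially bounded in $n$. Hence $\E|G^{\lambda_0}(Y_{\lambda_0})-W|\le Cn^{m_2}(1-\lambda_0)^{1/2}$, where $m_2$ depends only on $K$. Choose $L_1\ge2(m_2+L)$ and integrate over $[0,\lambda_0]$ to obtain
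\begin{equation}\label{eq:high}
|\E g(W)-\E g(F_K(Z))|\le Cn^{-L}\big(\|g\|_\infty+\Lip(g)\big).
\end{equation}

\medskip
\textbf{Step 3: Truncation from order $K$ to order $k$.}
Here symbols are taken at $\lambda=0$, so they record Hermite coefficients. For polynomial maps of bounded degree, $\|\wh U\|_{\rm HS}$ is then comparable to $\|U\|_2:=(\E|U(Z)|^2)^{1/2}$. Put $Q=F_K-F_k$, and write
\[
F_k(x)+\tau Q(x)=x+h_\tau(x),\qquad0\le\tau\le1.
\]
By \eqref{eq:size}, $\|Q\|_2\le C\sqrt d\,\eps^{k+1}$ and $\|\wh h_\tau\|_*\le C\eps$. For a polynomial map $U$ of bounded degree, \eqref{eq:prod} and Lemma \ref{l:tensor}(b) give
\begin{equation}\label{eq:mult}
\|(Dh_\tau)U\|_2+\|(Dh_\tau)^\top U\|_2\le C\eps\|U\|_2,
\end{equation}
since one matrix index of $Dh_\tau$ stays free.

Take $U=\sum_{l<K}(-Dh_\tau)^lQ$. Then $\|U\|_2\le C\sqrt d\,\eps^{k+1}$ and $\|Q-(I+Dh_\tau)U\|_2\le Cn^{-L}$. With $f_\tau(x)=g(x+h_\tau(x))$, it follows that
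\begin{align*}
\frac d{d\tau}\E f_\tau(Z)&=\E[\nabla f_\tau(Z)\cdot U(Z)]+O(n^{-L})\Lip(g)\\
&=\E\big[f_\tau(Z)\{Z\cdot U(Z)-\operatorname{div}U(Z)\}\big]+O(n^{-L})\Lip(g).
\end{align*}
The expression in braces has second moment at most $\|U\|_2^2+\|DU\|_2^2\le(1+\deg U)\|U\|_2^2$. Integrating in $\tau$ and using \eqref{eq:high} proves \eqref{eq:m1}.

\medskip
\textbf{Step 4: The Edgeworth series.}
Let $\mathcal D_w(\lambda)=B_w(\nabla)\cdot\nabla$. For a partial derivative $\psi$ of $g$ of order at most $3k$, \eqref{eq:interp} and Lemma \ref{l:stein} give, for $\lambda\le\lambda_0$,
\[
\E\psi(Y_\lambda)=\E\psi(Z)+\sum_{w=1}^{N-1}\int_0^\lambda\E[\mathcal D_w(\mu)\psi(Y_\mu)]\,d\mu+O(n^2\eps^{N+1})\|g\|_\infty.
\]
Start with $\psi=g$ and $\lambda=\lambda_0$. Apply the formula again to every integrand of total weight at most $k$, until none is left. For $N$ large, the accumulated errors are $O(n^{-L})\|g\|_\infty$.

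Each remaining integrand contains a product $\mathcal D_{w_1}\cdots\mathcal D_{w_m}$ with $\sum_iw_i>k$. By Lemmas \ref{l:smooth} and \ref{l:tensor}, it is bounded by
\[
C\|g\|_\infty\prod_i(\sqrt d\,\eps^{w_i})\le C(\sqrt d\,\eps)^{k+1}\|g\|_\infty.
\]
The operators $\mathcal D_w$ commute. Hence the terms evaluated at $Z$ form the part of weight at most $k$ of
\[
\exp\Big(\sum_{w\ge1}\int_0^{\lambda_0}\mathcal D_w(\mu)\,d\mu\Big)=\exp\Big(\sum_{j\ge3}\frac{\lambda_0^j\kappa_j[\nabla^j]}{j!}\Big).
\]
For $L_1$ large, replacing $\lambda_0$ by $1$ here and in $\E g(Y_{\lambda_0})$ costs at most $Cn^{-L}(\|g\|_\infty+\Lip(g))$. In view of \eqref{eq:edge}, this proves \eqref{eq:m2}.

\medskip
\textbf{Step 5: Indicator functions.}
Let $A$ be convex, different from $\emptyset$ and $\R^d$, and put $\delta=n^{-2k-4}$. We show in Section \ref{sec:shell} that
\begin{equation}\label{eq:shell}
\P(\dist(W,\partial A)\le\delta)+\P(\dist(Z,\partial A)\le\delta)\le Cd^{3/2}\delta\le Cn^{-2k-2}.
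\end{equation}
By the Cauchy--Schwarz inequality, the same neighborhood of $\partial A$ has $|\Psi_k|$-measure at most $Cn^{-k-1}$. The functions
\[
g_-(x)=\min\{1,\dist(x,A^c)/\delta\},\qquad g_+(x)=(1-\dist(x,A)/\delta)_+
\]
are $1/\delta$-Lipschitz, satisfy $g_-\le1_A\le g_+$, and agree outside this neighborhood. Applying \eqref{eq:m1} and \eqref{eq:m2} to $g_\pm$ with $L=3k+5$ proves Theorem \ref{t1}.

Now assume the condition of Theorem \ref{t2}. Let $\nu$ be the law of $W$, the law of $F_k(Z)$, or $\Psi_k$. We show in Section \ref{sec:shift} that
\begin{equation}\label{eq:shift}
\|\nu-\nu(\cdot-u)\|_{\rm TV}\le C(n^{m_3}|u|+n^{-k-1})\qquad(u\in\R^d),
\end{equation}
where $m_3$ depends only on $k$. For a Borel set $A$, take $\delta=n^{-m_3-k-2}$ and $g(x)=\P(x+\delta Z\in A)$. Then $\Lip(g)\le1/\delta$, and \eqref{eq:shift} gives $|\int g\,d\nu-\nu(A)|\le Cn^{-k-1}$. Applying \eqref{eq:m1} and \eqref{eq:m2} with $L=m_3+2k+3$ proves Theorem \ref{t2}.

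In both cases $L$ depends only on $k$. The same is therefore true of $K$, $N$, $L_1$ and $p$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $v$ be uniform on $[-\sqrt3,\sqrt3]$. Let $v'$ have density $1+\ell(x/\sqrt3)$ relative to the law of $v$, where $\ell$ is the Legendre polynomial of degree $k+3$. The moments of $v$ and $v'$ agree up to order $k+2$ and differ at order $k+3$.

Let $X$ have i.i.d.\ coordinates $(\gamma_j+\sqrt d\,\beta_jv_j)/\sqrt2$, where $\gamma_j\sim N(0,1)$, $\beta_j\sim\operatorname{Ber}(1/d)$ and the copies $v_j$ of $v$ are all independent. Define $X'$ in the same way from $v'$. Both vectors are centered with covariance $I$, and their mixed moments agree up to order $k+2$. The Gaussian part gives \eqref{eq:cramer} with $\eta=1/5$, as well as a density bounded by $1$. With $\bar\beta=\sum_j\beta_j$,
\[
|X|^2\le|\gamma|^2+3d\bar\beta,\qquad(u\cdot X)^2\le(u\cdot\gamma)^2+3d\bar\beta\sum_ju_j^2\beta_j.
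\]
Since $\E\bar\beta^m\le C_m$ and $\E[\bar\beta^m\beta_j]\le C_m/d$, condition \eqref{eq:mom} holds with $M$ depending only on $p$. The same applies to $X'$.

The coordinates $W_j$ of $W$ are i.i.d., and
\[
\E e^{tW_j}=e^{t^2/4}\Big(1+\frac{\E e^{t\eps v/\sqrt2}-1}d\Big)^n.
\]
For small $\eps$, Taylor's expansion gives
\[
\E e^{2W_j}+\E e^{2W_j'}\le C,\qquad|\E e^{W_j}-\E e^{W_j'}|\ge c\,\frac nd\,\eps^{k+3}=c\eps^{k+1}.
\]
Thus $\sum_je^{W_j}$ and $\sum_je^{W_j'}$ have variances at most $Cd$, and their means are at least $cd\eps^{k+1}$ apart. Let $t$ be the midpoint of the two means. The set $A=\{x:\sum_je^{x_j}\le t\}$ is convex, and Chebyshev's inequality gives
\[
|\P(W\in A)-\P(W'\in A)|\ge1-\frac C{d\eps^{2k+2}}=1-C\,\frac{n^{k+1}}{d^{k+2}}.
\]
This completes the proof. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of (\ref{eq:chain})}\label{sec:chain}

We use a chaining argument of the type in Rudelson and Vershynin (2008). Put $\|s\|_y=\max_i|s\cdot y_i|$, and let $\mathcal B_r$ be the Euclidean ball of radius $r$. Each $H$ satisfies $H(0)=0$ and $|H'(x)|\le2|x|$. Since $V\preceq11I$,
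\[
\sum_i\big(H(s\cdot y_i)-H(s'\cdot y_i)\big)^2\le Cr^2\|s-s'\|_y^2\qquad(s,s'\in\mathcal B_r).
\]
The process $\sum_i\chi_iH(s\cdot y_i)$ on $\mathcal B_r$ therefore has sub-Gaussian increments in the metric $Cr\|\cdot\|_y$.

Let $\mathcal N(\delta)$ be the $\delta$-covering number of $\mathcal B_r$ in $\|\cdot\|_y$. The dual Sudakov inequality (Ledoux and Talagrand, 1991, Section 3.3) and the volume bound give, respectively,
\[
\sqrt{\log\mathcal N(\delta)}\le\frac{Cr\,\E\|Z\|_y}\delta\le\frac{Cr\eps\sqrt{\log n}}\delta,\qquad
\log\mathcal N(\delta)\le d\log\Big(1+\frac{Cr\eps}\delta\Big).
\]
Use the second bound for $\delta\le r\eps/n$, and the first from there up to the diameter, which is at most $Cr\eps$. This gives $\int_0^\infty\sqrt{\log\mathcal N(\delta)}\,d\delta\le Cr\eps\log^{3/2}n$. Dudley's inequality in its tail form (Vershynin, 2018, Section 8.1) states that, with probability at least $1-2e^{-x^2}$,
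\[
\sup_{s\in\mathcal B_r}\Big|\sum_i\chi_iH(s\cdot y_i)\Big|\le Cr\Big(\int_0^\infty\sqrt{\log\mathcal N(\delta)}\,d\delta+xr\eps\Big).
\]
Taking $x=\log n$ and a union bound over dyadic $r\in[1,2\sqrt n]$ proves \eqref{eq:chain}.

\subsection{Proof of (\ref{eq:shell})}\label{sec:shell}

Suppose first that $Y$ has density $\rho$ and $J(Y)\preceq CI$, so that $\|\partial_j\rho\|_1\le C$ for each $j$. Let $A'$ be the closed $\delta$-neighborhood of $A$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors.

If $\dist(x,\partial A)\le\delta$, then $x\in A'$. A supporting hyperplane of $A$ shows that the ball of radius $3\delta$ about $x$ is not contained in $A'$. By convexity, one of the $2d$ points $x\pm3\delta\sqrt d\,\mathbf e_j$ lies outside $A'$.

The set $\{x\in A':x+t\mathbf e_j\notin A'\}$ meets each line parallel to $\mathbf e_j$ in a set of length at most $|t|$. The supremum of $\rho$ on such a line is at most the integral of $|\partial_j\rho|$ along it. Hence this set has probability at most $|t|\,\|\partial_j\rho\|_1$, and
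\[
\P(\dist(Y,\partial A)\le\delta)\le Cd^{3/2}\delta.
\]
This covers $Y=Z$. For $W$, apply the bound to $Y=W+\delta^2Z$ with $2\delta$ in place of $\delta$, using Theorem \ref{t4}, and note that $\P(\delta^2|Z|>\delta)\le\delta\sqrt d$.

\subsection{Proof of (\ref{eq:shift})}\label{sec:shift}

\textbf{Case 1: $\nu=\Psi_k$.} The density is $\phi$ times a polynomial of bounded degree and bounded $L^2(\phi)$ norm. Its derivative along $u$ thus has $L^1$ norm at most $C|u|$.

\medskip
\textbf{Case 2: the law of $F_k(Z)$.} Write $F_k(x)=x+h(x)$. Choose $m$, depending only on $k$, such that $d\eps^{2m}\le n^{-k-1}$, and put $\Theta=\operatorname{tr}\{((Dh)^\top Dh)^m\}$. Applying \eqref{eq:mult} $2m$ times to each constant vector $\mathbf e_j$ gives $\E\Theta(Z)\le Cd\eps^{2m}$.

Let $\chi\in[0,1]$ be a smooth function of $\Theta$ that equals $1$ for $\Theta\le4^{-m}/2$ and $0$ for $\Theta\ge4^{-m}$. Then $\E(1-\chi(Z))\le Cn^{-k-1}$, and $\|Dh\|_{\rm op}\le1/2$ on the support of $\chi$. Put $U=\chi\,(I+Dh)^{-1}u$. For smooth bounded $g$,
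\[
\frac d{d\tau}\E[\chi(Z)g(F_k(Z)+\tau u)]=\E\big[g(F_k(Z)+\tau u)\{Z\cdot U(Z)-\operatorname{div}U(Z)\}\big].
\]
The polynomials $h$ and $\Theta$ have degrees bounded in terms of $k$, and coefficients bounded by $C$ times a power of $n$ that depends only on $k$. The right-hand side is therefore at most $Cn^{m_3}|u|\,\|g\|_\infty$ in absolute value, for some $m_3=m_3(k)\ge2$. Integrating over $\tau\in[0,1]$ gives \eqref{eq:shift}.

\medskip
\textbf{Case 3: the law of $W$.} Except on an event of probability $(1-\eta)^{\lfloor n/2\rfloor}$, one of the first $\lfloor n/2\rfloor$ summands is drawn from $f_0$. By convexity, and since convolution contracts total variation, it suffices to consider the density $\rho$ of $X_0+X_1+\dots+X_m$, where $m=\lceil n/2\rceil$ and $X_0\sim f_0$ is independent of the rest. The shift is now $v=\sqrt n\,u$, and we may assume $|v|\le1$.

Let $\vartheta$ be the de la Vall\'ee Poussin kernel on $\R$ with Fourier transform $(2d)^{-1}1_{[-d,d]}*1_{[-d-1,d+1]}$. By the Cauchy--Schwarz inequality and Plancherel's identity, $\|\vartheta\|_1\le(1+1/d)^{1/2}$. By Bernstein's inequality for band-limited functions, $\|\vartheta'\|_1\le(2d+1)\|\vartheta\|_1$. Hence $\mathcal K=\vartheta^{\otimes d}$ satisfies
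\[
\|\mathcal K-\mathcal K(\cdot-v)\|_1\le Cd^{3/2}|v|.
\]
The Fourier transform of $\mathcal K$ takes values in $[0,1]$ and equals $1$ on the unit ball. By \eqref{eq:cramer},
\[
\|\rho-\mathcal K*\rho\|_{L^2}\le(1-\eta)^m\|f_0\|_{L^2}\le(1-\eta)^mM^{d/2}.
\]
By Chebyshev's inequality, $\rho$ and $\rho(\cdot-v)$ have mass at most $Cn^{-k-1}$ outside the cube $[-n^{k+2},n^{k+2}]^d$. Applying the Cauchy--Schwarz inequality on the cube gives
\[
\|\rho-\rho(\cdot-v)\|_1\le Cd^{3/2}|v|+2(2Mn^{k+2})^{d/2}(1-\eta)^m+Cn^{-k-1}.
\]
By \eqref{eq:range}, $d\log n=o(n)$, so the middle term is at most $Ce^{-cn}$. This proves \eqref{eq:shift}.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22.

Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} 72.

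Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113.

Bhattacharya, R. N. and Rao, R. R. (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.

Cornish, E. A. and Fisher, R. A. (1938). Moments and cumulants in the specification of distributions. \emph{Rev. Inst. Internat. Statist.} 5.

Davie, A. M. (2016). Polynomial perturbations of normal distributions. Preprint.

Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34.

Fang, X. and Liu, S.-H. (2022). Edgeworth expansion by Stein's method. arXiv preprint.

Holevo, A. S. (1982). \emph{Probabilistic and Statistical Aspects of Quantum Theory}. North-Holland.

Katsevich, A. and Katsevich, A. (2026). High-dimensional Laplace asymptotics up to the concentration threshold. Preprint.

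Kim, Y.-H. and Milman, E. (2012). A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354.

Koike, Y. (2026). High-dimensional bootstrap and asymptotic expansion. arXiv:2404.05006.

Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Ling, Z. (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.

Mingo, J. A. and Speicher, R. (2012). Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262.

Portnoy, S. (1986). On the central limit theorem in $\R^p$ when $p\to\infty$. \emph{Probab. Theory Related Fields} 73.

Regev, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. \emph{J. ACM}~56.

Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61.

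Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}~12.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Zhilova, M. (2020). Nonclassical Berry--Esseen inequalities and accuracy of the bootstrap. \emph{Ann. Statist.} 48.

Zhilova, M. (2022). New Edgeworth-type expansions with finite sample guarantees. \emph{Ann. Statist.} 50.

Zhilova, M. (2026). Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.

\endgroup
\end{document}
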